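\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\allowdisplaybreaks[3]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lat}{\mathfrak{L}}
\newcommand{\Hi}{\mathcal{H}_J}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
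\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit laws for large quantum spins]{The limit laws of polynomial fluctuations of large quantum spins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all possible large-spin limits of selfadjoint polynomials in the fluctuation operators of quantum spins in a coherent state. If the formal boson limit $P$ is given, and spins outside the support of $P$ may be used, the sets of limit points that occur are exactly the non-empty closed sets of generalized spectral measures of $P$. This yields necessary and sufficient conditions for the central limit theorem and the strong convergence theorem of Michoel and Nachtergaele.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

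A quantum spin of large magnitude $J$ is nearly classical. In a coherent state its components, divided by $J$, concentrate at a point of the unit sphere, a fact which underlies Lieb's theory of the classical limit \cite{lieb}. On the finer scale $J^{1/2}$ the spin remains a quantum object, and its two transverse components behave like the position and momentum of an oscillator. A statement of this kind is a non-commutative Central Limit Theorem (\textsf{CLT}).

For sums of many quantum variables, Goderis, Verbeure and Vets \cite{gvv} proved a \textsf{CLT} for products of exponentials of fluctuation operators. Jak\v{s}i\'c, Pautrat and Pillet \cite{jpp} treated, for independent variables, products of more general bounded functions of the individual operators. The distribution of a polynomial in several fluctuation operators is more delicate. Kuperberg \cite{kuperberg} proved its convergence in tracial states, and conjectured a version for all states.

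Michoel and Nachtergaele \cite{mn} studied this problem for large spins in a product of coherent states. They realized the fluctuation operators $F_J(v)$ on one Fock space, and proved that their products converge, on vectors with finitely many particles, to products of boson fields \cite[Theorem 4.4]{mn}. From this they deduced strong resolvent convergence, and a \textsf{CLT} for all selfadjoint polynomials \cite[Corollary 4.8]{mn}. The deduction uses \cite[Theorem VIII.25]{rs}, and so requires a hypothesis that is not stated in \cite{mn}: the limiting boson polynomial $P$ has to be essentially selfadjoint. From degree three on, this can fail.

The consequences of such a failure have recently been examined in quantum optics. Even and odd truncations of the higher-order squeezing operators converge to different selfadjoint extensions \cite{ashhab}. Closest to our subject is a theorem of Fischer, Burgarth and Lonigro \cite{fbl}. For a class of Jacobi matrices with deficiency indices $(1,1)$, they show that the limit points under a vanishing diagonal perturbation are exactly the selfadjoint extensions. Their proof rests on asymptotics of three-term recurrences. Many further examples with one mode are collected in \cite{fsbl}.

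In this paper we describe the possible large-spin limits for every boson polynomial $P$, with any degree, any number of modes and any deficiency indices. Call a selfadjoint polynomial in the $F_J(v)$, with coefficients independent of $J$, a \emph{lift} of $P$ if its formal limit is $P$. The main result, Theorem \ref{thm:main}, says that the limit points of the spectral measures of a lift form a non-empty closed set of generalized spectral measures of $P$, in the sense of Naimark, and that \emph{every} such set arises from a lift. It follows that all lifts converge strongly if and only if both deficiency indices of $P$ vanish, and that all lifts obey the \textsf{CLT}, in all vector states, if and only if at least one of them vanishes. We also obtain the exact condition for the coherent state alone.

The lifts that we construct use finitely many spins on which $P$ does not act. These are available if $P$ is local and the lattice is infinite, and otherwise they can be adjoined to the lattice. One such spin is enough for the criterion for strong convergence, and three for the criterion for the \textsf{CLT}. The sufficiency of the criteria needs none. We do not decide whether they remain necessary when $P$ involves every site and no site may be added.

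Section \ref{sec:setup} contains the setup and some facts about symmetric operators, whose proofs are in Appendix \ref{sec:app}. In Section \ref{sec:operator} we sharpen the norm estimate of \cite[Theorem 4.4]{mn}. Summability of $v$ is replaced by the optimal condition, and for transverse fluctuations the rate improves from $J^{-1/2}$ to $J^{-1}$. The main theorem and the convergence criteria are in Section \ref{sec:main}.

The lifts are constructed in Section \ref{sec:lifts}. We attach $P$ to the north pole of an extra spin and $-P$ to its south pole, and join the two copies at large particle numbers. A bounded perturbation of the southern copy then acts as a boundary condition for the northern one. Finally we show that a single polynomial can run, as $J$ grows, through any prescribed list of such perturbations. This last step adapts ideas from elsewhere: the linearization of non-commutative expressions (see \cite{anderson}), the perturbation gadgets of Hamiltonian complexity \cite{kkr,cmp}, and the storage of data in the digits of a real parameter \cite{ss,kpbc}.

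Section \ref{sec:applications} gives two applications. The first concerns bosonization: every selfadjoint extension of $P$ is the limit of a polynomial spin Hamiltonian. The second translates the results to $N$ independent copies of a finite quantum system.

\section{Mathematical setup and preliminary results}
\label{sec:setup}

Let $\Lat$ be a finite or countable set of sites, each carrying a spin $S_x$ of magnitude $J\in\{\frac12,1,\frac32,\dots\}$, and let $\omega$ be a product of coherent states. We rotate the frame at each site so that the spin points up, and put $n_x=J-S^3_x$. We write $\N=\{0,1,\dots\}$.

In the spin wave formalism \cite{hp,dyson}, as used in \cite[Section 3]{mn}, the \textsf{GNS} space $\Hi$ of $\omega$ is the subspace of the Fock space $\Fo$ over $\ell^2(\Lat)$ on which all occupation numbers $n_x=a_x^*a_x$ are at most $2J$. The state $\omega$ is given by the vacuum $\Omega$, and
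\begin{equation*}
  b_x:=(2J)^{-1/2}S^+_x=\bigl(1-\tfrac{n_x}{2J}\bigr)^{1/2}a_x\quad\text{on }\Hi .
\end{equation*}
The projections $\pi_J$ onto $\Hi$ converge strongly to $1$. Operators on $\Hi$ are extended by zero to $\Fo$ when necessary. Let $\D_n$ be the space of vectors with at most $n$ particles, and $\D=\bigcup_n\D_n$.

For $f\in\ell^2(\Lat)$ put $a(f)=\sum_x\bar f_xa_x$, $b(f)=\sum_x\bar f_xb_x$ and $F(f)=a(f)+a^*(f)$. For $v=\{v_x\in\R^3\}$ let $\tilde v_x=v^1_x+iv^2_x$. The fluctuation operators are
\begin{equation*}
  F_J(v)=\sqrt{\tfrac2J}\sum_x\bigl[v_x\cdot S_x-Jv^3_x\bigr]
  =b(\tilde v)+b^*(\tilde v)-\sqrt{\tfrac2J}\sum_xv^3_xn_x .
\end{equation*}
If $v\in\ell^1_3(\Lat)$, that is, $\sum_x|v_x|<\infty$, then $\|F_J(v)\|=O(J^{1/2})$. When $v^3=0$ and $\tilde v=f$ we write $F_J(f)$.

Throughout, $V\neq0$ is a finite-dimensional complex subspace of $\ell^1(\Lat)$, and $P$ is a selfadjoint polynomial in the fields $F(f)$, $f\in V$. Here a non-commutative polynomial is called selfadjoint if it equals its formal adjoint. Let $\G\subset\Fo$ be the Fock space over $V$, and $\D_V=\D\cap\G$. We denote by $A$ the closure of the restriction of $P$ to $\D_V$. It is a symmetric operator in $\G$, with deficiency indices $\dim\ker(A^*\mp i)$.

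A \emph{lift} of $P$ is a sequence
\begin{equation*}
  P_J=p[F_J(v_1),\dots,F_J(v_k)]\quad\text{such that}\quad
  p[F(\tilde v_1),\dots,F(\tilde v_k)]=P\ \text{ on }\D ,
\end{equation*}
where the selfadjoint polynomial $p$ and the $v_j\in\ell^1_3(\Lat)$ do not depend on $J$. Every polynomial considered in \cite[Corollary 4.8]{mn} is a lift of some $P$. A site is \emph{spare} if all $f\in V$ vanish there, and $\Lat_0$ is the set of the remaining sites.

For a selfadjoint operator $H$ in a Hilbert space containing $\G$, let $E[H]$ be the compression to $\G$ of its spectral measure. By Naimark's dilation theorem \cite[Appendix I]{ag}, these compressions are exactly the measures $E$ on $\R$ with values in the positive operators on $\G$ and with $E(\R)=1$. We put $E^\psi=\langle\psi,E(\cdot)\psi\rangle$, so that $E[P_J]^\Omega$ is the distribution of $P_J$ in the state $\omega$. We say that $E_n\to E$ if $E_n^\psi\to E^\psi$ weakly for all $\psi\in\G$. It is enough to test a countable dense set of vectors, so this convergence comes from a metric, denoted $\dist$. The set of \emph{generalized spectral measures} of $P$ is
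\begin{equation*}
  \E(P)=\bigl\{E[H]\colon H\supset A\text{ is selfadjoint in a Hilbert space containing }\G\bigr\}.
\end{equation*}

We will use the following form of the standard criterion of graph convergence (compare \cite[Theorem VIII.26]{rs}).

\begin{lemma}\label{lem:graph}
  Let $H$ and $H_n$ be selfadjoint in $\mathcal K$ and $\mathcal K_n$, and let $\iota_n\colon\mathcal K\to\mathcal K_n$ be linear contractions with $\|\iota_n\phi\|\to\|\phi\|$ for all $\phi$. Suppose that for each $\phi$ in a core of $H$ there are $\phi_n\in\Dom H_n$ with
  \begin{equation}\label{eq:graph}
    \|\phi_n-\iota_n\phi\|+\|H_n\phi_n-\iota_nH\phi\|\to0 .
  \end{equation}
  Then $\|h(H_n)\iota_n\phi-\iota_nh(H)\phi\|\to0$ for all $\phi\in\mathcal K$ and all bounded continuous $h$. In particular, the spectral measure of $H_n$ in $\iota_n\phi$ converges weakly to that of $H$ in $\phi$.
\end{lemma}

We identify $\G$ with $\G\oplus0$. The \emph{double} of $A$ is the extension to $\G\oplus\G$ given by
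\begin{equation*}
  \hat A(u,w)=(A^*u,-A^*w),\qquad u,w\in\Dom A^*,\quad u-w\in\Dom A .
\end{equation*}
Doubling is the classical way to show that $\E(P)$ is not empty. The second part of the next proposition is related to the approximation of singular perturbations by regular ones in \cite{akkn}.

\begin{proposition}\label{pro:double}
  \textup{(a)} $\hat A$ is selfadjoint, and the vectors $(u+w,w)$ with $u\in\D_V$ and $w\in\Dom A^*$ form a core. For non-real $z$, the second component of $(\hat A-z)^{-1}(\psi,0)$ vanishes if and only if $\psi\in\Ran(A-z)$.

  \textup{(b)} Let $\mathcal S$ be a strongly dense subset of the bounded selfadjoint operators on $\G$. Then the measures $E[\hat A+0\oplus K]$, $K\in\mathcal S$, form a dense subset of $\E(P)$.
\end{proposition}

Uniqueness is governed by the spaces
\begin{equation*}
  \G_\pm=\bigcap_{\pm\im z>0}\Ran(A-z).
\end{equation*}
The following criterion belongs to the classical theory of generalized resolvents, for which see \cite{ag,zag}.

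\begin{proposition}\label{pro:unique}
  Let $\psi\in\G$. The measure $E^\psi$ is the same for all $E\in\E(P)$ if and only if $\psi\in\G_+\cup\G_-$. This holds for all $\psi\in\G$ if and only if at least one deficiency index of $A$ is zero.
\end{proposition}

These three statements are proved in Appendix \ref{sec:app}.

\section{Norm estimates for fluctuation operators}
\label{sec:operator}

Put $\|v\|=|\tilde v|_2+|v^3|_\infty$, the sum of an $\ell^2$ and an $\ell^\infty$ norm.

\begin{theorem}\label{thm:norm}
  Let $\|v_1\|,\dots,\|v_k\|<\infty$, $n+k\leq2J$, and $\delta=[(n+k)/2J]^{1/2}$. For every unit vector $\psi\in\D_n$,
  \begin{multline*}
    \Bigl\|\Bigl[\prod_{j=1}^kF_J(v_j)-\prod_{j=1}^kF(\tilde v_j)\Bigr]\psi\Bigr\|\\
    \leq2^k\Bigl[\frac{(n+k)!}{n!}\Bigr]^{1/2}\sum_{i=1}^k
    \bigl(\delta^2|\tilde v_i|_2+\delta|v^3_i|_\infty\bigr)\prod_{j\neq i}\|v_j\| .
  \end{multline*}
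\end{theorem}

\begin{proof}
  Let $l+1\leq2J$ and $\phi\in\D_{l+1}$. Then $a_x\phi\in\D_l$ and $\sum_x\|a_x\phi\|^2\leq(l+1)\|\phi\|^2$. Since $0\leq1-(1-t)^{1/2}\leq t$ on $[0,1]$, the Cauchy--Schwarz inequality gives
  \begin{align*}
    \|a(f)\phi\|,\ \|b(f)\phi\|&\leq(l+1)^{1/2}|f|_2\|\phi\|,\\
    \|[a(f)-b(f)]\phi\|&\leq\tfrac l{2J}(l+1)^{1/2}|f|_2\|\phi\| .
  \end{align*}
  The adjoint maps from $\D_l$ to $\D_{l+1}$ obey the same bounds. On $\D_l$ the operator $\sum_xv^3_xn_x$ has norm at most $l|v^3|_\infty$. Hence, as maps from $\D_l$ to $\D_{l+1}$, both $F_J(v)$ and $F(\tilde v)$ have norm at most $2(l+1)^{1/2}\|v\|$, and their difference has norm at most
  \begin{equation}\label{eq:one}
    2(l+1)^{1/2}\Bigl[\tfrac l{2J}|\tilde v|_2+\bigl(\tfrac l{2J}\bigr)^{1/2}|v^3|_\infty\Bigr].
  \end{equation}
  Now replace the factors one at a time, as in \cite{mn}. The $j$th factor acts on $\D_{n+k-j}$.
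\end{proof}

\begin{remark}
  We have $\|F_J(v)\Omega\|=|\tilde v|_2$, and the expectation of $F_J(v)$ in $a_x^*\Omega$ is $-(2/J)^{1/2}v^3_x$. So $\|v\|<\infty$ is necessary for $F_J(v)$ to be bounded on $\D_1$. For $v$ supported at one site, the vector with $l$ particles at that site shows that each term of \eqref{eq:one} is sharp up to a factor $4$.
\end{remark}

Let $Q$ be a polynomial of degree at most $d$ in the $F(f)$, and let $Q_J$ be the same polynomial in the $F_J(f)$. For $1\leq n\leq2J-d$ and unit vectors $\psi\in\D_n$, the estimates above give
\begin{equation}\label{eq:poly}
  \|Q\psi\|\leq c\,n^{d/2},\qquad\|(Q_J-Q)\psi\|\leq c\,n^{d/2+1}J^{-1},
\end{equation}
where $c$ depends only on the polynomial.

Let $\Pol$ be the unital $*$-algebra of sequences $Q=(Q_J)$ of operators on $\Hi$ that is generated by the $(F_J(v))$, $v\in\ell^1_3(\Lat)$. By Theorem \ref{thm:norm}, the limit $Q_\infty\psi=\lim_JQ_J\psi$ exists for $\psi\in\D$, and $Q\mapsto Q_\infty$ is a homomorphism which sends $F_J(v)$ to $F(\tilde v)$. A selfadjoint element of $\Pol$ that is given by a polynomial $p$ is also given by $\frac12(p+p^*)$. So the lifts of $P$ are exactly the selfadjoint $Q\in\Pol$ with $Q_\infty=P$.

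\begin{lemma}\label{lem:scalar}
  The scalar sequence $J^{-1/2}$ belongs to $\Pol$. Hence so does each $S^i_x/J$.
\end{lemma}

\begin{proof}
  Fix a site and let $\epsilon=(2J)^{-1/2}$. The fluctuation operators along the three axes are $F_1=2\epsilon S^1$, $F_2=2\epsilon S^2$ and $F_3=2\epsilon(S^3-J)$. They satisfy
  \begin{gather*}
    [F_2,F_3]=2i\epsilon F_1,\qquad[F_3,F_1]=2i\epsilon F_2,\qquad[F_1,F_2]=2i\epsilon F_3+2i,\\
    F_1^2+F_2^2+F_3^2=2-2F_3/\epsilon .
  \end{gather*}
  Therefore $F_1[F_2,F_3]+F_2[F_3,F_1]+F_3[F_1,F_2]+2iF_3=4i\epsilon$.
\end{proof}

\section{Limit laws of polynomials of fluctuation operators}
\label{sec:main}

The \emph{limit set} of a lift is the set of all limits of $E[P_J]$ along sequences $J\to\infty$. Our main result determines these sets.

\begin{theorem}\label{thm:main}
  \textup{(i)} For every lift of $P$, the sequence $E[P_J]$ is relatively compact, and its limit set is a non-empty closed subset of $\E(P)$.

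  \textup{(ii)} Suppose that there are infinitely many spare sites. Then every non-empty closed subset of $\E(P)$ is the limit set of a lift of $P$. This lift involves only finitely many spare sites.
\end{theorem}

The hypothesis in (ii) holds if $\Lat$ is infinite and $V$ consists of finitely supported functions. Adjoining sites to $\Lat$ does not change $A$ or $\E(P)$, so for arbitrary $\Lat$ and $V$ the lift in (ii) exists after finitely many sites have been adjoined. Part (i) is a standard compactness argument, which we give now. Part (ii) is proved in Section \ref{sec:lifts}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
  For $\psi\in\D_V$ and $k\in\N$, Theorem \ref{thm:norm} gives
  \begin{equation}\label{eq:moments}
    \int\lambda^k\,dE[P_J]^\psi(\lambda)=\langle\psi,P_J^k\psi\rangle\to\langle\psi,P^k\psi\rangle .
  \end{equation}
  So these measures are tight. By a diagonal argument, each sequence $J\to\infty$ has a subsequence along which $E[P_J]^\psi$ converges for a countable dense set of $\psi\in\D_V$, and then for all $\psi\in\G$. The limits are quadratic in $\psi$ and have mass $\|\psi\|^2$. By Naimark's theorem they equal $E[H]^\psi$ for some selfadjoint $H$.

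  Since all moments in \eqref{eq:moments} are bounded, they pass to the limit. Thus each $\psi\in\D_V$ lies in $\Dom H$, with $\langle\psi,H\psi\rangle=\langle\psi,P\psi\rangle$ and $\|H\psi\|=\|P\psi\|$. By polarization, $P\psi$ is the projection of $H\psi$ onto $\G$. The norms being equal, $H\psi=P\psi$. Hence $H\supset A$. Finally, the set of limit points of a sequence in a metric space is closed.
\end{proof}

In the three corollaries below we assume that there are infinitely many spare sites. Remark \ref{rem:sites} says how many are really used.

\begin{corollary}[Limit laws]\label{cor:laws}
  A set of probability measures is the set of limit points of the distributions in $\omega$ of some lift of $P$ if and only if it is a non-empty closed subset of
  \begin{equation*}
    \mathcal M(P)=\{E^\Omega\colon E\in\E(P)\}.
  \end{equation*}
  In particular, each element of $\mathcal M(P)$ is the limit law of a lift, and one lift has all of them as limit points.
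\end{corollary}

\begin{proof}
  The map $E\mapsto E^\Omega$ is continuous. By relative compactness it maps the limit set of a lift onto the set of limit points of its distributions. Apply Theorem \ref{thm:main}, taking in (ii) the preimage of the given set.
\end{proof}

\begin{corollary}[Central limit theorem]\label{cor:clt}
  The limit
  \begin{equation*}
    \lim_{J\to\infty}\omega\bigl(e^{itP_J}\bigr)
  \end{equation*}
  exists for all $t\in\R$ and all lifts of $P$ if and only if $\Omega\in\G_+\cup\G_-$. It then equals $\langle\Omega,e^{it\hat A}\Omega\rangle$. The same holds for $\langle\psi,e^{itP_J}\psi\rangle$, with any $\psi\in\G$ in place of $\Omega$. There is convergence for all lifts and all $\psi\in\G$ if and only if at least one deficiency index of $A$ is zero.
\end{corollary}

\begin{proof}
  By relative compactness, the characteristic functions converge if and only if $E^\psi$ is the same for all $E$ in the limit set. Now use Theorem \ref{thm:main} and Proposition \ref{pro:unique}.
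\end{proof}

\begin{corollary}[Strong convergence]\label{cor:strong}
  Let $\psi\in\G$. Then $e^{itP_J}\psi$ converges in norm for all $t\in\R$ and all lifts if and only if $\psi\in\G_+\cap\G_-$. This holds for all $\psi\in\G$ if and only if $P$ is essentially selfadjoint on $\D_V$, and the limit is then $e^{itA}\psi$.
\end{corollary}

\begin{proof}
  Write $e^{it\hat A}(\psi,0)=(u_t,w_t)$. By Proposition \ref{pro:double}(a) and the Laplace transform, $\psi\in\G_+\cap\G_-$ if and only if $w_t=0$ for all $t$.

  Suppose this holds. Then $(H-z)^{-1}\psi=(A-z)^{-1}\psi$ for all non-real $z$ and all selfadjoint $H\supset A$, so the vector measure $E(\cdot)\psi$ is the same for all $E\in\E(P)$. Theorem \ref{thm:main}(i) and polarization give $\langle u_t,e^{itP_J}\psi\rangle\to\|u_t\|^2=\|\psi\|^2$. Hence $e^{itP_J}\psi\to u_t$.

  For the converse, take the lift $H_J$ of Proposition \ref{pro:poles} below. By Lemma \ref{lem:graph}, $e^{itH_J}\psi-u_t-\iota_J(0,w_t)\to0$. The vector $\iota_J(0,w_t)$ has at least $2J$ particles, so it tends weakly to zero, while its norm tends to $\|w_t\|$. Norm convergence therefore forces $w_t=0$.
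\end{proof}

\section{Construction of lifts}
\label{sec:lifts}

Let $e_1,\dots,e_m$ be an orthonormal basis of $V$, and let $f_1,\dots,f_{2m}$ be a basis of $V$ over $\R$. For $\lambda=(\lambda_{-1},\lambda_0,\dots,\lambda_{2m})\in\R^{2m+2}$ define an operator on $\G$ by
\begin{equation*}
  \Phi(\lambda)=\lambda_{-1}\Bigl[1+\Bigl(\lambda_0+F\Bigl(\sum_{i=1}^{2m}\lambda_if_i\Bigr)\Bigr)^2\Bigr]^{-1}.
\end{equation*}
Here we use that the fields are essentially selfadjoint on $\D_V$. Let $\Phi_J(\lambda)$ be the same expression with $F_J$ in place of $F$. Writing each coordinate as $(n-n')/(1+n'')$ with $n,n',n''\in\N$ gives a map $\bn\mapsto\lambda(\bn)$ from $\N^{6m+6}$ onto $\Q^{2m+2}$, with infinite fibres. For finite $\mathcal A\subset\N^{6m+6}$ put
\begin{equation*}
  K(\mathcal A)=\sum_{\bn\in\mathcal A}\Phi(\lambda(\bn)),\qquad
  K_J(\mathcal A)=\sum_{\bn\in\mathcal A}\Phi_J(\lambda(\bn)).
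\end{equation*}

\begin{lemma}\label{lem:dense}
  The operators $K(\mathcal A)$ are strongly dense in the bounded selfadjoint operators on $\G$. For fixed $\mathcal A$, the $K_J(\mathcal A)$ are uniformly bounded and converge to $K(\mathcal A)$ on each vector of $\G$.
\end{lemma}

\begin{proof}
  The second statement follows from Theorem \ref{thm:norm} and Lemma \ref{lem:graph}. That lemma also shows that $\Phi$ is strongly continuous. So the strong closure of the $K(\mathcal A)$ is a real linear space containing all $\Phi(\lambda)$. The translates of $(1+x^2)^{-1}$ span a dense subspace of $C_0(\R)$, because the Fourier transform of this function has no zeros. The closure thus contains $h(F(f))$ for all real $h\in C_0(\R)$ and $f\in V$, and then also $\cos F(f)$ and $\sin F(f)$. The Weyl operators $e^{iF(f)}$ span an irreducible $*$-algebra on $\G$, whose selfadjoint part is weakly dense in the selfadjoint operators by the bicommutant theorem. For convex sets the weak and strong closures agree.
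\end{proof}

\subsection{Doubling with one spin}

Fix a spare site $o$, and let $Z=S^3_o/J$ and $\Theta=n_o/2J$. Let $\up$ and $\dn$ be unit vectors of this spin with $Z=1$ and $Z=-1$. The phase of $\dn$ will be chosen below. In this subsection the other spare spins stay up and are omitted from the notation. Define $\iota_J\colon\G\oplus\G\to\Hi$ by
\begin{equation*}
  \iota_J(u,w)=\pi_Ju\otimes\up+\pi_Jw\otimes\dn ,
\end{equation*}
where the first factor refers to $\Lat_0$. Note that $\iota_J(u,0)=\pi_Ju\to u$.

\begin{proposition}\label{pro:poles}
  There is a lift $H_J$ of $P$, involving no spare site but $o$, with the following property. For all finite $\mathcal A$ and all integers $s\geq1$, the operators $H_J+\Theta^sK_J(\mathcal A)$ converge to $\hat A+0\oplus K(\mathcal A)$ in the sense of \eqref{eq:graph}.
\end{proposition}

\begin{proof}
  By Lemma \ref{lem:dense}, the operators $\Theta^sK_J(\mathcal A)$ are uniformly bounded, and
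  \begin{equation*}
    \Theta^sK_J(\mathcal A)\iota_J(u,w)-\iota_J(0,K(\mathcal A)w)\to0 .
  \end{equation*}
  So we may take $\mathcal A$ empty.

  We first work with the spin at $o$ alone. Put
  \begin{equation*}
    T=S^1_o(2S^1_o-1),\qquad g=J^{-2}+1-Z^2,\qquad W=J^{-2}\,gTg .
  \end{equation*}
  The kernel of $T$ is spanned by a unit eigenvector $\xi$ of $S^1_o$, with eigenvalue $0$ if $J$ is an integer and $\frac12$ otherwise. All other eigenvalues of $T$ are at least $1$. In the state $\up$ the distribution of $S^1_o$ is a centred binomial one, and $\beta^2:=|\langle\up,\xi\rangle|^2$ is its largest weight. Hence $\beta^2\geq(2J+1)^{-1}$. The rotation by $\pi$ about the first axis fixes $\xi$ up to a phase and reverses $Z$. Therefore $Z$ has a symmetric distribution in $\xi$, and we can choose phases so that $\langle\up,\xi\rangle=\langle\dn,\xi\rangle=\beta>0$.

  Let $\eta=\beta^{-1}J^{-2}g^{-1}\xi$. We have $g=J^{-2}$ on $\up$ and $\dn$, and $g\geq J^{-1}$ on their orthogonal complement. Thus
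  \begin{equation}\label{eq:eta}
    W\eta=0,\qquad\|\eta-\up-\dn\|\leq(\beta J)^{-1}\to0 .
  \end{equation}
  By the symmetry of $Z$ in $\xi$, the vector $g^{-1}Z\eta$ is orthogonal to $\xi$. Inverting $T$ on $\xi^\perp$, we may define $\zeta=J^2g^{-1}T^{-1}g^{-1}Z\eta$, and
  \begin{equation}\label{eq:zeta}
    W\zeta=Z\eta,\qquad\|\zeta\|=O(J^6).
  \end{equation}

  Write $P$ as a selfadjoint polynomial of degree at most $d$, $d\geq1$, in the $F(f_i)$. Let $P^0_J$ be the same polynomial in the $F_J(f_i)$, so that $\|P^0_J\|=O(J^{d/2})$. Let $N_J=\sum_ib^*(e_i)b(e_i)\geq0$. This is a quadratic polynomial in the $F_J(f_i)$, since $2b(f)=F_J(f)+iF_J(if)$, and its limit on $\D_V$ is the number operator. Fix an integer $k>\frac d2+(d+3)(6+\frac d2)$ and define
  \begin{equation*}
    H_J=P^0_J\otimes Z+(1+N_J)^k\otimes W .
  \end{equation*}
  By Lemma \ref{lem:scalar}, $Z$, $g$ and $J^{-2}T$ belong to $\Pol$. As $Z_\infty=1$ and $g_\infty=0$, the sequence $H_J$ is a lift of $P$. This gives \eqref{eq:graph} for the vectors $(u,0)$, $u\in\D_V$. By Proposition \ref{pro:double}(a), it remains to treat $(w,w)$ with $w\in\Dom A^*$.

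  Let $n=\lfloor J^{1/(d+3)}\rfloor$, so that $n\to\infty$ and $n^{d/2+1}/J\to0$. Let $w_{\leq n}\in\D_V$ be the projection of $w$ onto $\D_n$. For $\chi\in\D_{n-d}\cap\G$ we have $\langle\chi,Pw_{\leq n}\rangle=\langle P\chi,w\rangle=\langle\chi,A^*w\rangle$. Consequently
  \begin{equation*}
    Pw_{\leq n}=(A^*w)_{\leq n-d}+\rho,\qquad\rho=\sum_{n-d<l\leq n+d}\rho_l,
  \end{equation*}
  where $\rho_l\in\G$ has exactly $l$ particles. By \eqref{eq:poly}, $\|\rho_l\|=O(n^{d/2})$ and $\|(N_J-l)\rho_l\|=O(n^{d/2+2}/J)$. Let $\rho'$ be the projection of $\rho$ onto the spectral subspace $N_J\geq n/2$. On the complementary subspace $|N_J-l|\geq n/2-d$, so $\|\rho-\rho'\|=O(n^{d/2+1}/J)$. Using \eqref{eq:poly} once more, we get
  \begin{equation}\label{eq:cut}
    P^0_Jw_{\leq n}-\rho'\to A^*w .
  \end{equation}

  The vector $\rho'$ need not be small, but it can be cancelled by a small correction. Put
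  \begin{equation*}
    \sigma=(1+N_J)^{-k}\rho'\otimes\zeta,\qquad\phi_J=w_{\leq n}\otimes\eta-\sigma .
  \end{equation*}
  Then $\|\sigma\|=O(n^{d/2-k}J^6)=o(J^{-d/2})$ by the choice of $k$. By \eqref{eq:eta} and \eqref{eq:zeta}, $\phi_J-\iota_J(w,w)\to0$ and
  \begin{equation*}
    H_J\phi_J=(P^0_Jw_{\leq n}-\rho')\otimes Z\eta-(P^0_J\otimes Z)\sigma .
  \end{equation*}
  The last term tends to zero, and $Z\eta-(\up-\dn)\to0$. So \eqref{eq:cut} gives $H_J\phi_J-\iota_J(A^*w,-A^*w)\to0$.
\end{proof}

\subsection{Rational functions of spins}

The operators $K_J(\mathcal A)$ are not polynomials, and we also want $\mathcal A$ to vary with $J$. We therefore enlarge the algebra $\Pol$. Call a sequence of operators \emph{tempered} if its norm is $O(J^c)$ for some $c$. Statements about inverses refer to large $J$.

For a finite set $X$ of spare sites, let $\mathcal L(X)$ be the $*$-algebra generated by $J^{\pm1/2}$ and by the $F_J(v)$ with $v\in\ell^1_3(\Lat)$ supported in $\Lat_0\cup X$. It contains $S^i_x$ for $x\in X$. Its elements are tempered, and each of them lies in $\Pol$ after multiplication by a high enough power of $J^{-1/2}$.

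A sequence is \emph{rational on $X$} if it has the form $BD^{-1}C$, where $B$ is a row, $D$ a square matrix and $C$ a column over $\mathcal L(X)$, and $D^{-1}$ exists and is tempered.

\begin{lemma}\label{lem:rational}
  The rational sequences on $X$ form a $*$-algebra containing $\mathcal L(X)$. A tempered inverse of a rational sequence is rational. If $M$ is rational, then $\frac12(M+M^*)$ has a representation $C^*D^{-1}C$ with $D=D^*$.
\end{lemma}

\begin{proof}
  Adjoints are clear, and sums come from block diagonal matrices. For products and real parts, use
  \begin{align*}
    B_1D_1^{-1}C_1B_2D_2^{-1}C_2&=\begin{pmatrix}B_1&0\end{pmatrix}
    \begin{pmatrix}D_1&-C_1B_2\\0&D_2\end{pmatrix}^{-1}\begin{pmatrix}0\\C_2\end{pmatrix},\\
    \tfrac12(M+M^*)&=\begin{pmatrix}B&C^*\end{pmatrix}
    \begin{pmatrix}0&2D^*\\2D&0\end{pmatrix}^{-1}\begin{pmatrix}B^*\\C\end{pmatrix},
  \end{align*}
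  where $M=BD^{-1}C$. If $M^{-1}$ is tempered, the Schur complement formula shows that $\left(\begin{smallmatrix}D&C\\B&0\end{smallmatrix}\right)$ has a tempered inverse, whose lower right entry is $-M^{-1}$.
\end{proof}

Let $\Pi_Y$ be the projection onto the states in which all spins of $Y$ are up. The next lemma trades a rational perturbation for a polynomial one.

\begin{lemma}\label{lem:gadget}
  Let $M$ be a selfadjoint sequence acting on the spins of $\Lat_0$. Suppose that $\|M'_J-M_J\Pi_Y\|\to0$, where $M'$ is rational on $Y$ and $o\notin Y$. Then there are $s\geq1$ and a lift $P_J$ of $P$ such that $E[P_J]$ and $E[H_J+\Theta^sM_J]$ have the same limit points. The spare sites involved are $o$, those of $Y$, and one more.
\end{lemma}

\begin{proof}
  Replacing $M'$ by its real part, we may assume that $M'=C^*D^{-1}C$, with $D=D^*$ of size $q$. For an integer $r$ consider the matrix
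  \begin{equation*}
    \Gamma=(\Gamma_{ij})_{i,j=0}^q=\begin{pmatrix}0&J^rC^*\\J^rC&-J^{2r}D\end{pmatrix},
    \qquad\Gamma\begin{pmatrix}1\\J^{-r}D^{-1}C\end{pmatrix}=\begin{pmatrix}M'\\0\end{pmatrix}.
  \end{equation*}
  We carry the matrix index on a new spare site $o'$, by polynomial interpolation (compare \cite{abc}). At that site put
  \begin{equation*}
    \chi_i=(S^-)^i\up,\qquad e_{ij}=(S^-)^i\prod_{l=1}^q\Bigl(1-\frac{n_{o'}}l\Bigr)(S^+)^j .
  \end{equation*}
  Then $e_{ij}^*=e_{ji}$. For $0\leq i,j,l\leq q\leq2J$ we have $\|\chi_j\|\geq1$ and $e_{ij}\chi_l=\delta_{jl}\|\chi_j\|^2\chi_i$. Define
  \begin{equation*}
    \hat\Gamma=\sum_{i,j=0}^q\Gamma_{ij}e_{ij},\qquad
    R=J^{-r}\sum_{j=1}^q\|\chi_j\|^{-2}(S^-_{o'})^j(D^{-1}C)_j .
  \end{equation*}
  On the range $\Hi'$ of $\Pi_{Y\cup\{o'\}}$ we have $\hat\Gamma(1+R)=M'$. The sequences $D^{-1}C$, $H_J$ and $M_J$ are tempered, so we can fix $r$ such that $\|R\|(1+\|H_J\|+\|M_J\|)\to0$.

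  The sequence $J^{1/2}\Theta$ is a fluctuation operator with $\tilde v=0$. It commutes with the selfadjoint element $\hat\Gamma$ of $\mathcal L(Y\cup\{o'\})$. For large $s$, therefore, $\Theta^s\hat\Gamma=(J^{1/2}\Theta)^s(J^{-s/2}\hat\Gamma)$ is a selfadjoint element of $\Pol$ with limit zero. Thus $P_J=H_J+\Theta^s\hat\Gamma$ is a lift.

  The operator $H'_J=H_J+\Theta^sM_J$ leaves $\Hi'$ invariant, and on this space
  \begin{equation*}
    P_J(1+R)-(1+R)H'_J=H_JR-RH'_J+\Theta^s(M'_J-M_J).
  \end{equation*}
  The right side tends to zero in norm, since $\|\Theta\|\leq1$. By Duhamel's formula and $\|R\|\to0$, the norm of $e^{itP_J}-e^{itH'_J}$ on $\Hi'$ tends to zero for each $t$. For $\psi\in\G$ we have $\pi_J\psi\in\Hi'$. The claim now follows from L\'evy's continuity theorem.
\end{proof}

Let $M$ be a sequence acting on the spins of $\Lat_0\cup X$. We call it \emph{admissible} if for every $r$ there are a finite set $Y$ of spare sites, disjoint from $X$, and a sequence $M'$, rational on $X\cup Y$, with
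\begin{equation*}
  \|M'_J-M_J\Pi_Y\|=O(J^{-r}).
\end{equation*}
Admissible sequences are tempered. A sequence is admissible if, for every $r$, it is within $O(J^{-r})$ of an admissible sequence on the same sites.

\begin{lemma}\label{lem:adm}
  The admissible sequences form a $*$-algebra which is closed under tempered inverses and under the partial trace $\tr_y$ over a spare site. If $T\geq0$ is admissible and has no spectrum in $(0,1)$, the projection onto its kernel is admissible.
\end{lemma}

\begin{proof}
  By relabelling sites, $Y$ can be made to avoid any given finite set. It can also be enlarged, since $\|(1+J^rn_y)^{-1}-\Pi_{\{y\}}\|\leq J^{-r}$. So two sequences can be approximated with a common $Y$, and we obtain a $*$-algebra. For inverses, insert sufficiently accurate rational approximations of $M\Pi_Y$ and $\Pi_Y$ into
  \begin{equation*}
    M^{-1}\Pi_Y=(M\Pi_Y+1-\Pi_Y)^{-1}\Pi_Y .
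  \end{equation*}
  The inverse on the right has norm at most $\max(1,\|M^{-1}\|)$, so Lemma \ref{lem:rational} applies, and the error is multiplied by at most a fixed power of $J$. The projection onto $\ker T$ is within $J^{-r}$ of $(1+J^rT)^{-1}$.

  For the partial trace, take a new spare site $y'$ and
  \begin{equation*}
    T=(S^1_y+S^1_{y'})^2+(S^2_y-S^2_{y'})^2+(S^3_y-S^3_{y'})^2 .
  \end{equation*}
  Rotating the spin at $y'$ by $\pi$ about the first axis turns $T$ into the square of the total spin. So $T$ has no spectrum in $(0,2)$, and its kernel is spanned by the rotated singlet $(2J+1)^{-1/2}\sum_{n=0}^{2J}\theta_n|n,n\rangle$, where $|\theta_n|=1$. The projection $\Sigma$ onto this vector is admissible, and with $\Pi=\Pi_{\{y,y'\}}$,
  \begin{equation*}
    (2J+1)^2\,\Pi\Sigma M\Sigma\Pi=(\tr_yM)\,\Pi .
  \end{equation*}
  The left side is admissible. Adding $y$ and $y'$ to $Y$ shows that $\tr_yM$ is too.
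\end{proof}

A sequence of functions $h=h_J$ on $\{0,\dots,2J\}^\nu$ is called admissible if $h_J(n_{y_1},\dots,n_{y_\nu})$ is admissible, for distinct spare sites $y_i$. Polynomials in $J$ and the variables are admissible. By Lemma \ref{lem:adm}, we may sum an admissible function over one of its variables. If $h$ is admissible and integer valued, the indicator $\one[h=0]$ is admissible, as we see by taking $T=h^2$.

For each $\nu\geq1$ fix an injective polynomial map $\kappa\colon\N^\nu\to\N$ with $\kappa(\bn)\geq\max_in_i$. We take the identity for $\nu=1$, and iterate Cantor's pairing function for $\nu>1$.

\begin{lemma}\label{lem:digits}
  For every set $\mathcal B\subset\N^\nu$, the function
  \begin{equation*}
    h_{\mathcal B}(\bn)=\one[\bn\in\mathcal B]\;\one[4^{\kappa(\bn)+1}\leq2J]
  \end{equation*}
  is admissible.
\end{lemma}

\begin{proof}
  We first show that $\one[h>0]$ is admissible whenever $h$ is real and admissible with $|h|\geq\frac13$. Comparison with an integral gives
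  \begin{equation*}
    \sum_{k=0}^{L-1}\frac t{t^2+k^2}=\frac\pi2\sgn t+O\Bigl(\frac1{|t|}+\frac{|t|}L\Bigr).
  \end{equation*}
  Take $t=J^rh$ and $L=(2J+1)^l$. Writing $k$ in base $2J+1$ turns the left side into a sum over $l$ variables, so it is admissible. For large $l$ the error is $O(J^{-r})$. As $r$ is arbitrary, $\sgn h$ is admissible.

  Below, the variables $a,b,c$ run from $0$ to $2J$. The admissible functions
  \begin{equation*}
    \tau(c)=\sum_{a,b}\one[ab=c],\qquad\tau'(c)=\sum_{a,b}\one[(2a+1)b=c]
  \end{equation*}
  count the divisors and the odd divisors of $c\geq1$, and $\tau'(0)>1$. So $c=4^i$ if and only if $\tau'(c)=1$ and $\tau(c)=2i+1$. Let $i$ stand for either of the polynomials $\kappa(\bn)$ and $\kappa(\bn)+1$. Then
  \begin{equation*}
    q_i=\sum_cc\;\one[\tau'(c)=1]\;\one[\tau(c)=2i+1]
  \end{equation*}
  is an admissible function of $\bn$. It equals $4^i$ if $4^i\leq2J$, and $0$ otherwise.

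  Put $\alpha=\sum_{j\geq0}d_j4^{-j-1}$, where $d_j=2$ for $j\in\kappa(\mathcal B)$ and $d_j=1$ otherwise. The fractional part of each $4^j\alpha$ lies in $[\frac13,\frac23]$. Hence $|q_i\alpha-a-1|\geq\frac13$, also when $q_i=0$, and
  \begin{equation*}
    \lfloor q_i\alpha\rfloor=\sum_a\one[q_i\alpha-a-1>0]
  \end{equation*}
  is admissible. Since $d_j=\lfloor4^{j+1}\alpha\rfloor-4\lfloor4^j\alpha\rfloor$, we have
  \begin{equation*}
    h_{\mathcal B}=\bigl(1-\one[q_{\kappa+1}=0]\bigr)
    \bigl(\lfloor q_{\kappa+1}\alpha\rfloor-4\lfloor q_\kappa\alpha\rfloor-1\bigr).\qedhere
  \end{equation*}
\end{proof}

\subsection{Prescribing the limit set}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
  Let $\mathcal C\subset\E(P)$ be non-empty and closed. By Proposition \ref{pro:double}(b) and Lemma \ref{lem:dense}, the countably many measures $E[\hat A+0\oplus K(\mathcal A)]$ are dense in $\E(P)$. In particular $\mathcal C$ is separable. Let $E_1,E_2,\dots$ list a dense subset of $\mathcal C$, with each element repeated infinitely often. Choose finite sets $\mathcal A_j$ with
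  \begin{equation*}
    \dist\bigl(E[\hat A+0\oplus K(\mathcal A_j)],E_j\bigr)<1/j .
  \end{equation*}
  By Proposition \ref{pro:poles} and Lemma \ref{lem:graph}, there are integers $0<l_1<l_2<\cdots$ such that $l_j\geq\kappa(j,\bn)$ for all $\bn\in\mathcal A_j$, and
  \begin{equation}\label{eq:track}
    \dist\bigl(E[H_J+\Theta^sK_J(\mathcal A_j)],E_j\bigr)<2/j
    \quad\text{if }2J\geq4^{l_j+1}\text{ and }1\leq s\leq j .
  \end{equation}

  Let $j(J)$ be the number of $j$ with $4^{l_j+1}\leq2J$. It increases to infinity and takes every positive integer value. It is admissible, being the sum of $h_{\{l_1,l_2,\dots\}}$ over its variable. Let $\mathcal B=\{(j,\bn)\colon j\geq1,\ \bn\in\mathcal A_j\}$ and
  \begin{equation*}
    M_J=\sum_{j,\bn}\one[j=j(J)]\;h_{\mathcal B}(j,\bn)\;\Phi_J(\lambda(\bn)),
  \end{equation*}
  with all variables running from $0$ to $2J$. When the components of $\bn$ are replaced by number operators at spare sites, $\Phi_J(\lambda(\bn))$ becomes a rational sequence, because all inverses in it have norm at most $1$. The sum is a repeated partial trace. So $M$ is admissible by Lemmas \ref{lem:adm} and \ref{lem:digits}, and it is selfadjoint and acts on $\Lat_0$ only. By the choice of the $l_j$, we have $M_J=K_J(\mathcal A_{j(J)})$ whenever $j(J)\geq1$.

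  Lemma \ref{lem:gadget} now provides an exponent $s$ and a lift $P_J$. As soon as $j(J)\geq s$, \eqref{eq:track} shows that $E[H_J+\Theta^sM_J]$ is within $2/j(J)$ of $E_{j(J)}$. Hence the limit set of the lift is the set of limit points of $(E_j)$, which is the closure of $\mathcal C$. By part (i) this set lies in $\E(P)$, so it equals $\mathcal C$.
\end{proof}

\begin{remark}\label{rem:sites}
  The conditions in Corollaries \ref{cor:clt} and \ref{cor:strong} are sufficient on every lattice, since sufficiency uses only Theorem \ref{thm:main}(i). Necessity in Corollary \ref{cor:strong} was proved with one spare site.

  For necessity in Corollary \ref{cor:clt}, three are enough. If $\psi\notin\G_+\cup\G_-$, there are $\mathcal A$ and $\mathcal A'$ for which $\hat A+0\oplus K(\mathcal A)$ and $\hat A+0\oplus K(\mathcal A')$ have different spectral measures in $\psi$. Let $M_J=K_J(\mathcal A)$ for integer $J$, and $M_J=K_J(\mathcal A')$ otherwise. At a spare site $y\neq o$, let $\Pi=\Pi_{\{y\}}$, and let $\Sigma$ project onto $\ker S^1_y$. Both are approximated to any order by rational sequences on $\{y\}$. The operator $\Pi\Sigma\Pi$ equals $\beta^2\Pi$ for integer $J$, with $\beta^2\geq(2J+1)^{-1}$, and vanishes otherwise. Thus
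  \begin{equation*}
    1-(1+J^2\Pi\Sigma\Pi)^{-1}=\one[J\in\N]\,\Pi+O(J^{-1}).
  \end{equation*}
  So Lemma \ref{lem:gadget} applies with $Y=\{y\}$, and gives a lift with two limit laws in $\psi$.
\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{Bosonization for polynomial spin Hamiltonians}

In a spin wave approximation one replaces a spin Hamiltonian by its formal boson limit. By Corollary \ref{cor:strong}, this determines the limiting dynamics when the boson Hamiltonian is essentially selfadjoint. Otherwise, terms that vanish in the formal limit can select any of its selfadjoint realizations.

\begin{theorem}\label{thm:boson}
  Suppose that there are infinitely many spare sites, and let $H$ be any selfadjoint extension of $A$ in $\G$. There is a lift of $P$ with
  \begin{equation*}
    \lim_{J\to\infty}e^{itP_J}\psi=e^{itH}\psi\qquad\text{for all }\psi\in\G,\ t\in\R .
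  \end{equation*}
\end{theorem}

\begin{proof}
  Take a lift with limit set $\{E[H]\}$. By relative compactness $E[P_J]\to E[H]$, so $\langle e^{itH}\psi,e^{itP_J}\psi\rangle\to\|\psi\|^2$.
\end{proof}

The following family shows how the two criteria differ. Take one mode, so that $\G=L^2(\R,dq)$, the fields are the real combinations of $q$ and $\mathsf p=-i\,d/dq$, and $\Omega$ is a positive Gaussian. Let
\begin{equation*}
  P=\tfrac12(q^l\mathsf p+\mathsf pq^l),\qquad l\geq2 .
\end{equation*}
The cases $l=2,3$ appear among the examples of \cite{fsbl}. Since $\D_V$ is dense in Schwartz space, $\ker(A^*-z)$ consists of the square integrable distributional solutions of $Pu=zu$. On each half-line these are multiples of
\begin{equation*}
  u=|q|^{-l/2}e^{iz\gamma},\qquad\gamma=-\frac{q^{1-l}}{l-1},\qquad
  |u|^2\,|dq|=e^{-2\gamma\im z}\,|d\gamma| .
\end{equation*}

If $l$ is odd, $\gamma$ runs over $(-\infty,0)$ on both half-lines. Then $u$ is square integrable exactly when $\im z<0$, in which case it vanishes to all orders at $q=0$. The deficiency indices are $0$ and $2$. Hence every lift obeys the \textsf{CLT}, with the same limit law, although $P$ has no selfadjoint extension in $\G$.

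If $l$ is even, $\gamma$ runs over $(0,\infty)$ on $q<0$. We obtain a non-negative element of $\ker(A^*+i)$ supported in $q\geq0$, and one of $\ker(A^*-i)$ supported in $q\leq0$. Neither is orthogonal to $\Omega$, so $\Omega\notin\G_+\cup\G_-$, and the \textsf{CLT} fails for some lift. This includes $P=q\mathsf pq$, a product of three fields. Thus \cite[Corollary 4.8]{mn} does need a hypothesis on $P$.

\subsection{Limit laws for $N$ independent copies}

Let $\Lat$ have $L$ sites, let $\mathfrak A=\mathbb M_2(\C)^{\otimes L}$, and let $\omega$ be the state with all spins up. For $Q\in\mathfrak A$, with copies $Q_1,\dots,Q_N$ in $\mathfrak A^{\otimes N}$, put
\begin{equation*}
  F^{(N)}(Q)=N^{-1/2}\sum_{i=1}^N[Q_i-\omega(Q)].
\end{equation*}
As observed in \cite[Section 5.2]{mn}, the $N$ copies of a site behave as one spin $J=N/2$. More precisely, let $\sigma_x$ be the Pauli matrices at $x$, and $v\cdot\sigma=\sum_xv_x\cdot\sigma_x$. The subspace $\bigotimes_x\mathrm{Sym}^N\C^2$ contains the vector defining $\omega^{\otimes N}$ and is invariant under $F^{(N)}(v\cdot\sigma)$, which acts on it as $F_{N/2}(v)$. Corollary \ref{cor:laws} therefore describes what can happen in Kuperberg's problem \cite{kuperberg} for these systems.

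\begin{theorem}
  Let $P$ be a selfadjoint polynomial in the boson fields of finitely many sites. Consider all finite $\Lat$ containing these sites, and all $v_j$ and selfadjoint $p$ with $p[F(\tilde v_1),\dots,F(\tilde v_k)]=P$. The sets of limit points, as $N\to\infty$, of the distributions of
  \begin{equation*}
    p\bigl[F^{(N)}(v_1\cdot\sigma),\dots,F^{(N)}(v_k\cdot\sigma)\bigr]
  \end{equation*}
  in $\omega^{\otimes N}$ are exactly the non-empty closed subsets of $\mathcal M(P)$.
\end{theorem}

\appendix

\section{Proofs for Section \ref{sec:setup}}
\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
  The functions $h$ for which the conclusion holds form a uniformly closed algebra. Let $z=\pm i$, and let $\chi=(H-z)\phi$ with $\phi$ in the core. By \eqref{eq:graph}, $\iota_n\chi-(H_n-z)\phi_n\to0$, so $(H_n-z)^{-1}\iota_n\chi-\iota_n\phi\to0$. Such $\chi$ are dense. Hence the algebra contains $(\lambda\mp i)^{-1}$, and by the Stone--Weierstrass theorem all of $C_0(\R)$. For bounded continuous $h$, the conclusion follows on the dense set of vectors $h_0(H)\phi$, $h_0\in C_0(\R)$, because $hh_0\in C_0(\R)$. The last statement follows since $\langle\iota_n\phi,\iota_n\phi'\rangle\to\langle\phi,\phi'\rangle$ by polarization.
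\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:double}]
  (a) In the coordinates $2^{-1/2}(u+w,u-w)$, the double is $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ on $\Dom A^*\oplus\Dom A$. It is selfadjoint because $A$ is closed, and $\Dom A^*\oplus\D_V$ is a core. The last claim holds because $(u,0)\in\Dom\hat A$ if and only if $u\in\Dom A$.

  (b) Each $\hat A+0\oplus K$ extends $A$. Now let $H\supset A$ be selfadjoint. We may restrict $H$ to the reducing subspace generated by $\G$, which is separable, and then add a direct summand, without changing $E[H]$. So we may assume that $H$ acts in $\G\oplus\G$. Let $\phi_i=(u_i,y_i)$, $i\geq1$, span a core of $H$. Pairing $H\phi_i$ with vectors of $\Dom A$ shows that $u_i\in\Dom A^*$ and $H\phi_i=(A^*u_i,z_i)$ for some $z_i\in\G$.

  Fix $n$ and let $L=\{z_1,\dots,z_n\}^\perp\subset\G$. The orthogonal projection onto the finite-dimensional space $L^\perp$ maps $\Dom A$ onto $L^\perp$, and so has a bounded right inverse with values in $\Dom A$. It follows that $(u_i+\Dom A)\cap(y_i+L)$ is dense in $y_i+L$. As $L$ is infinite-dimensional, we can choose linearly independent $w_1,\dots,w_n$ with
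  \begin{equation*}
    w_i-u_i\in\Dom A,\qquad w_i-y_i\in L,\qquad\|w_i-y_i\|<1/n .
  \end{equation*}
  Define $K_0$ on their span by $K_0w_i=A^*w_i+z_i$. The form $[u,u']=\langle u,A^*u'\rangle-\langle A^*u,u'\rangle$ vanishes when one argument is in $\Dom A$. Therefore
  \begin{align*}
    \langle w_i,K_0w_j\rangle-\langle K_0w_i,w_j\rangle
    &=[u_i,u_j]+\langle y_i,z_j\rangle-\langle z_i,y_j\rangle\\
    &=\langle\phi_i,H\phi_j\rangle-\langle H\phi_i,\phi_j\rangle=0 .
  \end{align*}
  If $\pi$ is the projection onto the span of the $w_i$, then $K_0\pi+(K_0\pi)^*-\pi K_0\pi$ is a bounded selfadjoint extension of $K_0$. So there is $K_n\in\mathcal S$ with $\|(K_n-K_0)w_i\|<1/n$ for $i\leq n$.

  For $i\leq n$, the vector $(u_i,w_i)\in\Dom\hat A$ is within $1/n$ of $\phi_i$, and its image under $\hat A+0\oplus K_n$ is within $1/n$ of $H\phi_i$. Lemma \ref{lem:graph}, with $\iota_n=1$, gives $E[\hat A+0\oplus K_n]\to E[H]$.
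\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:unique}]
  If $\psi\in\G_\pm$, then for $\pm\im z>0$ the Stieltjes transform of $E^\psi$ equals $\langle\psi,(A-z)^{-1}\psi\rangle$, for every $E\in\E(P)$. This determines $E^\psi$.

  Suppose that $\psi\notin\G_+\cup\G_-$. By Proposition \ref{pro:double}(a), the non-real $z$ with $\psi\in\Ran(A-z)$ are the zeros of an analytic function that does not vanish identically on either half-plane. So there is a non-real $z$ such that $\psi$ lies in neither of the closed spaces $\Ran(A-\bar z)$ and $\Ran(A-z)$. Let $u_+$ and $u_-$ be the normalized projections of $\psi$ onto their complements $\ker(A^*-z)$ and $\ker(A^*-\bar z)$. Then $\langle\psi,u_+\rangle>0$, and $\psi=(A-z)\phi+cu_-$ with $\phi\in\Dom A$ and $c>0$.

  For $|\theta|=1$, the restriction of $A^*$ to $\Dom A+\C(\theta u_+-u_-)$ is closed and symmetric. Let $H_\theta\supset A$ be its double. Since $(H_\theta-z)(\theta u_+-u_-)=(z-\bar z)u_-$,
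  \begin{equation*}
    (H_\theta-z)^{-1}\psi=\phi+\frac c{z-\bar z}(\theta u_+-u_-).
  \end{equation*}
  The inner product of this vector with $\psi$ depends on $\theta$, and hence so does $E[H_\theta]^\psi$.

  Finally, $\G$ is the union of the subspaces $\G_+$ and $\G_-$ only if it equals one of them. This means that a deficiency index vanishes.
\end{proof}

\end{document}
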